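\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\loc}{\Theta_{\rm loc}}

\title{Bifurcations of Periodic Orbits:\\ Uniform Approximations for All Repetition Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known uniform approximations for bifurcating periodic orbits hold at a fixed repetition number $l$. We derive approximations for the traces of quantum maps that are also uniform in $l$. They cover the tangent, the subcritical period-doubling and the period-tripling bifurcation. The diffraction integral is replaced by a universal function of $t=l\hbar^{1/w}$, with $w=5,3,2$ respectively, which is a sum over the resonances of the quantized normal form. Near the bifurcation we prove that the error is $O(e^{-ct}/l)$ for every $l\ge1$. The known power laws for the amplitudes hold for $l\ll\hbar^{-1/w}$ and fail for $l\gg\hbar^{-1/w}$, where the decay is exponential. The sum over all repetitions is evaluated with an error $O(\log\hbar^{-1})$.
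\end{abstract}

\section{Introduction}

A periodic orbit enters a trace formula together with all its repetitions \cite{Gut}. The first few describe long-range oscillations of the spectrum, while individual levels or resonances appear only when all of them are summed. Near a bifurcation the contributions of single orbits diverge, and the participating orbits have to be treated together.

Ozorio de Almeida and Hannay \cite{OH} expressed this joint contribution by a diffraction integral over the normal form. Their local approximation was extended to uniform approximations for the generic period-$m$-tupling bifurcations by Sieber \cite{Sie} for $m\ge5$, by Schomerus and Sieber \cite{SS97} for $m=1,2,3$, and by Sieber and Schomerus \cite{SS98} for $m=4$. Later work treated codimension two \cite{Sch}, sequences of pitchfork bifurcations \cite{KB} and transcritical bifurcations \cite{BT}.

All these results are asymptotic as $\hbar\to0$ with the repetition number $l$ fixed. It was already remarked in \cite{SS98}, for $m=4$, that they should not be expected to hold for arbitrarily large $l$. The difficulty is visible in the formulas of \cite{SS97}. At the bifurcation the amplitudes decay like $l^{-5/6}$, $l^{-3/4}$ and $l^{-2/3}$, which is not summable. Next to it they diverge whenever $l$ times the stability angle of the stable orbit reaches a multiple of $2\pi$, because this orbit then bifurcates again. Rigorous long-time trace formulas such as \cite{Fau,Moy} require hyperbolic dynamics and reach times of order $\log\hbar^{-1}$. We know of no approximation for a bifurcation that holds for all $l$.

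In this paper we give such approximations for the bifurcations of \cite{SS97}, with the exception of the supercritical period doubling. They come with error bounds, and they determine the repetition number at which the earlier amplitudes fail.

The energy scales $\hbar^{4/3}$ and $\hbar^{6/5}$ that govern the cases $m=2$ and $m=1$ are known from resolvent estimates at degenerate critical points of a potential \cite{CW,CM}. Our proofs use escape functions \cite{HS} and the spaces of variable order built from them \cite{FS}. The main additional step is a trace estimate that holds for short and long times alike.

Section 2 defines the contribution of a bifurcation to the traces. Section 3 states the results and specializes them to the three cases. In section 4 we sum over the repetitions, and section 5 discusses the limits of the results. The proofs are in the appendices.

\section{Contributions to the traces}

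Let $F$ be the Floquet operator of a periodically driven system with one degree of freedom. Suppose that a fixed point of the classical map undergoes a generic period-$m$-tupling bifurcation at $\eps=0$. The $l$-th repetition of the bifurcating orbits contributes to $\Tr F^{ml}$. We measure the time $\tau$ in units of $m$ driving periods. With the coefficients of \cite{SS97}, the normal forms are
\begin{equation}\label{nf}
\begin{array}{ll}
m=1:\quad & H_0=\frac{\sigma}{2}p^2+\eps q+aq^3,\\[4pt]
m=2: & H_0=\frac{\sigma}{2}p^2+\eps q^2+aq^4,\qquad \sigma a<0,\\[4pt]
m=3: & H_0=\frac{\eps}{2}(q^2+p^2)+\frac{a}{\sqrt8}(p^3-3pq^2),
\end{array}
\end{equation}
where $a\ne0$ and $\sigma=\pm1$. The condition $\sigma a<0$ selects the subcritical period doubling, whose satellite orbit is unstable.

We give $q,p,\eps,\hbar$ the weights $\alpha,\beta,\mu,w=\alpha+\beta$ of table 1. Then $H_0$ is homogeneous of weight $d=w+1$. The associated dilation and radius are
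\[
\delta_\lambda(q,p)=(\lambda^\alpha q,\lambda^\beta p),\qquad
r=(q^{2\beta}+p^{2\alpha})^{1/(2\alpha\beta)} .
\]

\begin{table}[htbp]
\centering
\begin{tabular}{|c|ccc|cc|c|c|}
\hline
$m$&$\alpha$&$\beta$&$\mu$&$w$&$d$&crossover at&amplitude before the crossover\\
\hline
1&2&3&4&5&6&$l\sim\hbar^{-1/5}$&$\hbar^{-1/6}\,l^{-5/6}$\\
2&1&2&2&3&4&$l\sim\hbar^{-1/3}$&$\hbar^{-1/4}\,l^{-3/4}$\\
3&1&1&1&2&3&$l\sim\hbar^{-1/2}$&$\hbar^{-1/3}\,l^{-2/3}$\\
\hline
\end{tabular}
\caption{Weights for the three bifurcations, and the behaviour of the $l$-th contribution at $\eps=0$.}
\end{table}

We assume that the system has been brought to normal form. This means that near the orbit $F^m$ is $e^{i\phi}$ times the time-one propagator of the Weyl quantization of
\begin{equation}\label{HR}
H_0(q,p,\eps)+R(q,p,\tau,\eps,\hbar).
\end{equation}
The phase $\phi=S_0/\hbar-\pi\nu/2$ contains the action and the Maslov index. The remainder $R$ is real, smooth in $(q,p,\eps,\hbar)$, and periodic and piecewise continuous in $\tau$. All monomials in its Taylor series have weight at least $d+1$.

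This is the form produced by Floquet theory and finitely many averaging steps \cite{Mey,MH}. The corresponding unitary transformations add only terms $O(\hbar^2)$, of weight $2w\ge d+1$. The map generated by (\ref{HR}) need not be integrable. We cut off $R$ outside a compact set.

For long times one has to say which trajectories belong to the bifurcation. We keep those that stay in a small, $\hbar$-independent neighbourhood $\cN=\{r<r_{\cN}\}$ and absorb the others. Let $W(q,p)\ge0$ be smooth, zero near the origin, positive outside $\cN$ and equal to $r^d$ for large $r$. Let $F_W$ be the time-one propagator of $H_0+R-iW$. The contribution of the bifurcation to $\Tr F^{ml}$ is
\begin{equation}\label{Cl}
C_l=e^{il\phi}\,\Tr F_W^{\,l}.
\end{equation}
For fixed $l$ the absorber merely restricts the usual trace integral to the vicinity of the orbits. For large $l$, $C_l$ also includes all orbits born in secondary bifurcations of the stable orbit.

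The results are expressed in the variables
\begin{equation}\label{var}
\eta=\hbar^{1/w},\qquad t=l\eta,\qquad e=\eps/\eta^{\mu},\qquad
\Delta=l|\eps|^{d/\mu}/\hbar=t|e|^{d/\mu}.
\end{equation}
Up to constant factors, $\Delta$ is the action difference of the repeated orbits in units of $\hbar$, and $|e|^{w/\mu}$ is the area of the stable island in the same units. The local approximation of \cite{OH} is $C_l\approx e^{il\phi}\loc(t,e)$, with the oscillatory integral
\begin{equation}\label{loc}
\loc(t,e)=\frac1{2\pi}\iint dq\,dp\;e^{-itH_0(q,p,e)} .
\end{equation}

\section{Results for the uniform approximations}

We replace (\ref{loc}) by a quantum trace. Let $\hat H_0$ be the Weyl quantization of $H_0(q,p,e)$ with $\hbar=1$. Classical trajectories of $H_0$ reach infinity in finite time, so a regularization is needed. With $W_\Lambda=\Lambda^dW\circ\delta_{1/\Lambda}$ we put
\begin{equation}\label{Theta}
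\Theta(t,e)=\lim_{\Lambda\to\infty}\Tr\exp\bigl(-it(\hat H_0-i\hat W_\Lambda)\bigr).
\end{equation}
A \emph{resonance} is a number $E$ for which $\hat H_0u=Eu$ has a nonzero tempered solution with no incoming wave. Appendix C defines the resonances and their multiplicities as the eigenvalues of $\hat H_0$ in a weighted space.

\begin{theorem}\label{T1}
The limit (\ref{Theta}) exists for all $t>0$ and real $e$, and does not depend on $W$. It equals the absolutely convergent sum over the resonances
\begin{equation}\label{res}
\Theta(t,e)=\sum_k e^{-itE_k(e)},\qquad \im E_k(e)<0 .
\end{equation}
For every $B$ there are $C,c>0$ such that
\begin{align}
|\Theta(t,e)-\loc(t,e)|&\le C &&\text{for } t\le1,\ \Delta\le B,\label{small}\\
|\Theta(t,e)|&\le Ce^{-ct} &&\text{for } t\ge1,\ |e|\le B.\label{large}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Let $\cN$ be sufficiently small. There are $C,\hbar_0,\eps_0>0$ such that for $\hbar\le\hbar_0$, $|\eps|\le\eps_0$ and $1\le l\le1/\hbar$,
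\begin{equation}\label{mainA}
\bigl|C_l-e^{il\phi}\,\Theta(t,e)\bigr|\le C\,\frac{1+t^2+\Delta^2}{l}.
\end{equation}
Moreover, for every $B$ there are $C,c,\hbar_0>0$ such that for $\hbar\le\hbar_0$, $|e|\le B$ and all $l\ge1$,
\begin{equation}\label{mainB}
\bigl|C_l-e^{il\phi}\,\Theta(t,e)\bigr|\le\frac{C}{l}\,e^{-ct}.
\end{equation}
\end{theorem}

For $t\le1$ and bounded $\Delta$ the main term has the scale $t^{-w/d}=\hbar^{-1/d}l^{-w/d}$. Relative to this scale the error is $O((\hbar/l)^{1/d})$, so the accuracy improves with $l$. At $t\sim1$ the main term is of order one and the error is $O(\hbar^{1/w})$. At such times the bound (\ref{mainA}) still tends to zero for $|e|\ll\hbar^{-\mu/(2dw)}$, when the island can hold a growing number of states.

The stability angle of the repeated stable orbit is of order $t|e|^{1/\mu}$. As $t$ grows it passes through all multiples of $2\pi$, and (\ref{mainB}) holds uniformly through these secondary bifurcations.

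The two theorems also give the range of the earlier amplitudes. At $\eps=0$,
\begin{equation}\label{ratio}
\frac{C_l}{e^{il\phi}\loc(t,0)}\longrightarrow
\begin{cases}1,& l\hbar^{1/w}\to0,\\ 0,& l\hbar^{1/w}\to\infty .\end{cases}
\end{equation}

\subsection{The tangent bifurcation}

Here $t=l\hbar^{1/5}$ and $e=\eps\hbar^{-4/5}$. The $E_k$ are the resonances of the cubic oscillator \cite{CGM,Alv},
\[
-\tfrac{\sigma}{2}u''+(eq+aq^3)u=Eu ,
\]
where $u$ decays on the classically forbidden side and is outgoing on the other. For $t\to0$ the sum (\ref{res}) reduces to
\[
\loc=\sqrt{\frac{2\pi}{t}}\;\frac{e^{-i\sigma\pi/4}}{(3|a|t)^{1/3}}\,
\operatorname{Ai}\!\left(\frac{\operatorname{sign}(a)\,e\,t}{(3|a|t)^{1/3}}\right).
\]
For $e=0$ and $\sigma=1$, a rotation of the $q$-axis by $\pi/10$ gives
\[
E_k=e^{-i\pi/5}(a^2/8)^{1/5}\lambda_k .
\]
The $\lambda_k$ are the eigenvalues of $p^2+iq^3$, which are real and positive \cite{BB,DDT,Shin}. Thus the law $l^{-5/6}$ turns into exponential decay, with the rate $\sin(\pi/5)(a^2\hbar/8)^{1/5}\lambda_0$ per repetition. Reversing the sign of $H_0$ replaces $E_k$ by $-\bar E_k$, which covers $\sigma=-1$.

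\subsection{The period-doubling bifurcation}

Here $t=l\hbar^{1/3}$ and $e=\eps\hbar^{-2/3}$. The $E_k$ are the resonances of the inverted quartic oscillator,
\[
-\tfrac{\sigma}{2}u''+(eq^2+aq^4)u=Eu ,
\]
with outgoing waves on both sides. The integral $\loc$ is the combination of $J_{\pm1/4}$ given in \cite{SS97}, and
\[
\loc(t,0)=\frac{\Gamma(1/4)}{2\sqrt{2\pi}}\,e^{-i\sigma\pi/8}\,|a|^{-1/4}t^{-3/4}.
\]
For $e=0$ and $\sigma=1$, a rotation by $\pi/6$ gives $E_k=e^{-i\pi/3}(|a|/4)^{1/3}\lambda_k$, where the $\lambda_k$ are now the eigenvalues of $p^2+q^4$.

\subsection{The period-tripling bifurcation}

Here $t=l\hbar^{1/2}$ and $e=\eps\hbar^{-1/2}$. With $b=(q+ip)/\sqrt2$ one has
\[
\hat H_0=e\left(b^\dagger b+\tfrac12\right)+\tfrac{ia}{2}\left(b^3-b^{\dagger3}\right).
\]
This operator is not essentially self-adjoint; see \cite{FBL,Ter} for its self-adjoint extensions. The bifurcation selects the outgoing condition instead of one of these extensions.

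In the number basis the eigenvalue equation splits into three recurrences, one for each residue of the quantum number modulo 3. Each has a single solution up to a factor, and the resonances are the energies at which one of these solutions is outgoing. For $t\to0$ their sum reduces to
\[
\loc=\int_0^\infty dI\,J_0(atI^{3/2})\,e^{-iteI},\qquad
\loc(t,0)=\frac{\Gamma(1/6)}{3\sqrt\pi}\,(|a|t)^{-2/3}.
\]
The integral is evaluated in \cite{SS97} in terms of $J_{\pm1/6}$.

\section{The sum over all repetitions}

The bifurcation contributes $\pi^{-1}\re\sum_{l\ge1}C_le^{il\vartheta}$ to the density of quasi-energies $\vartheta$ of $F^m$. If the power laws of table 1 are used for all $l$, the series has a singularity $|\vartheta+\phi|^{-1/d}$ at $\eps=0$.

The correct behaviour follows from (\ref{mainB}). The errors add up to $\sum_lCe^{-cl\eta}/l=O(\log\hbar^{-1})$. By theorem \ref{T1} the double sum over $k$ and $l$ converges absolutely, and the sum over $l$ is geometric. Hence
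\begin{equation}\label{sum}
\sum_{l=1}^\infty C_l\,e^{il\vartheta}
=\sum_k\frac1{\exp i\bigl(\eta E_k(e)-\vartheta-\phi\bigr)-1}+O(\log\hbar^{-1}),
\end{equation}
uniformly for real $\vartheta$ and $|e|\le B$.

For $\vartheta+\phi=\eta E$ the $k$-th term is $i/[\eta(E-E_k)]$ to leading order. The singularity is therefore replaced by a sum of Lorentzians, with widths of order $\hbar^{1/w}$ and heights of order $\hbar^{-1/w}$. The expression (\ref{sum}) holds on both sides of the bifurcation and at the bifurcation itself.

\section{Conclusions}

We obtained approximations for three generic bifurcations that are uniform in the repetition number. To leading order, the traces depend on the system only through $\phi$ and the coefficients of the normal form. The canonical functions $\Theta$ agree with the diffraction integrals for $l\ll\hbar^{-1/w}$, and for larger $l$ they describe the decay of the resonances.

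The results have the following limits. They are proved for periodically driven systems, and we have not carried out the reduction from autonomous flows. Trajectories that leave $\cN$ and return are not part of $C_l$. The error bound grows with $\Delta$. For small $l$ and large $\Delta$ one should therefore continue to use the formulas of \cite{SS97}, which contain the exact actions and amplitudes.

The supercritical period doubling is not covered. There the stable island does not shrink as $\eps\to0$, and every fixed neighbourhood contains long periodic orbits that are unrelated to the bifurcation. The cases $m\ge4$ are not treated either.

\appendix

\section{Escape function and energy estimates}

\subsection{Scaled variables}

For small $\rho>0$ put $(q,p)=\delta_\rho x$, $\eps=\rho^\mu\eps'$, $\tau=s/\rho$ and $h=\hbar/\rho^w$. The Schr\"odinger equation becomes
\begin{equation}\label{sch}
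ih\,\partial_su=\Op(H_0+Z)u,\qquad Z=\rho^{-d}(R-iW)\circ\delta_\rho .
\end{equation}
Here $H_0=H_0(x,\eps')$, and $\Op$ is the Weyl quantization with Planck constant $h$. From now on $q,p,r$ refer to $x$. The $l$ repetitions take the time $T=\rho l$, and
\begin{equation}\label{conv}
t=Th^{1/w},\qquad e=\eps'h^{-\mu/w},\qquad \Delta=(T/h)|\eps'|^{d/\mu}.
\end{equation}
We always assume $h\le h_0$, $|\eps'|\le e_0$ and $\rho\le\rho_0$, with small constants fixed below. Estimates are uniform in these parameters unless we fix one of them.

Let $\jx\ge1$ be a smooth function of $r$ that equals $1$ for $r\le1$ and $r$ for $r\ge2$. The class $S^n$ consists of the symbols with $|\partial_q^i\partial_p^jb|\le C_{ij}\jx^{n-\alpha i-\beta j}$.

By Taylor's formula and the assumptions of section 2, $Z$ is bounded in $S^d$ and $Z/\rho$ is bounded in $S^{d+1}$. The absorber $\tilde W=-\im Z$ vanishes for $r\le c/\rho$. It is at least $cr^d$ outside the rescaled neighbourhood $\{r<r_{\cN}/\rho\}$, which we again call $\cN$. The model in (\ref{Theta}) is the case $R=0$, with $1/\Lambda$ in place of $\rho$.

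We write $V(s,s')$ for any propagator of (\ref{sch}) in which $Z$ switches finitely often between that of the given system and those of models with $\Lambda\ge1/\rho$. These equations are parabolic at infinity. So $V(s,s')$ exists and has a Schwartz kernel for $s>s'$, and its trace is the same in all spaces used below.

We use the Weyl calculus \cite{Hor,BC} for the metric $\jx^{2\gamma}(dq^2/\jx^{2\alpha}+dp^2/\jx^{2\beta})$. The value $\gamma=1/20$ absorbs logarithms, and $\gamma=0$ can be taken when there are none. We need the following standard facts.
\begin{itemize}
\item Each further term of a product expansion gains a factor $h\jx^{2\gamma-w}$.
\item Operators of order $0$ are bounded, and those of order $-w-1$ have trace norm $O(1/h)$.
\item A nonnegative symbol $b$ of order $2w-4\gamma$ satisfies $\Op(b)\ge-Ch^2$. This is the Fefferman--Phong inequality.
\item For the weights $G$ below and small $h$, the operator $\Op(e^G)$ is invertible. The inverse has the symbol $e^{-G}(1+O(h^2\jx^{4\gamma-2w}))$.
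\end{itemize}

\subsection{The escape function}

The function $H_*=H_0(x,0)$ takes both signs and has no critical point except the origin. Write $x=\delta_r\theta$, with $\theta$ on the closed curve $r=1$. By homogeneity the flow of $H_*$ has the form
\[
\dot r=r^2f(\theta),\qquad\dot\theta=r\,v(\theta).
\]
Conservation of $r^dH_*(\theta)$ gives $d\,fH_*+vH_*'=0$. Hence $v$ vanishes exactly at the zeros of $H_*(\theta)$, and there $f\ne0$ and $v'=-d\,f$. These directions are the separatrices. The outgoing ones ($f>0$) attract $\theta$, the incoming ones ($f<0$) repel it, and the two kinds alternate.

Choose a smooth $\varphi(\theta)\in[-1,1]$ that equals $1$ near the incoming and $-1$ near the outgoing directions. Let it fall strictly monotonically in between, and let $|\varphi|\ge1/4$ only close to the separatrices. We take $\varphi$ invariant under the $m$-fold symmetry of $H_0$. Then
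\begin{equation}\label{phi}
v\varphi'\le-c|\varphi'|,\qquad
v\varphi'\le-c\ \text{ if }|\varphi|\le\tfrac12,\qquad
f\varphi\le-c\ \text{ if }|\varphi|\ge\tfrac14 .
\end{equation}
These inequalities survive small changes of $f$ and $v$. If $r_{\cN}$, $e_0$ and $\rho_0$ are small, they therefore hold for the flow of $\re(H_0+Z)$ in the part $r\ge1$ of $\cN$. A dot now denotes the total derivative along this flow.

The escape function is $G_0=K\varphi(\theta)\log\jx$, with a large constant $K$. For $r\ge2$ one has $\dot G_0=Kr(v\varphi'\log r+f\varphi)$. So there is $r_0$ such that, for $r\ge r_0$ inside $\cN$,
\begin{equation}\label{esc}
\dot G_0\le-cKr,\qquad\text{and}\qquad\dot G_0\le-cKr\log r\ \text{ if }|\varphi|\le\tfrac12 .
\end{equation}
We first fix $K$, large enough for lemmas \ref{L2} and \ref{L3} and appendix C. Then we take $h_0$ and $\rho_0$ small.

\subsection{Energy estimates}

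Put $\|u\|_G=\|\Op(e^G)u\|_{L^2}$.

\begin{lemma}\label{L1}
Let $G(s,x)$ be real. Suppose that $G\in S^0$ and $\partial_sG\in S^1$, up to a factor $\log(2\jx)$ in each estimate. If $\dot G-\tilde W/h\le C_0$, then
\[
\|V(s,s')u\|_{G(s)}\le e^{(C_0+Ch)(s-s')}\|u\|_{G(s')} .
\]
\end{lemma}

\begin{proof}
By the product expansion, $\Op(e^G)u$ evolves with a generator whose symbol is
\[
-\tfrac ih(H_0+Z)+\partial_sG+\{H_0+Z,G\}+O(h).
\]
The remainder has order $1-w+O(\gamma)<0$, because $d-2w=1-w$. The real part of the other terms is $\dot G-\tilde W/h$. Apply the Fefferman--Phong inequality to $\tilde W-h\dot G+hC_0\ge0$, whose order is $d\le2w-4\gamma$.
\end{proof}

Let $\cH_j$ be the space with the weight $G_0+j\log\jx$, and put $N=2d+1$. Since $N=(d+1)+(w+1)$, an operator with symbol in $S^{d+1}$ has trace norm $O(1/h)$ from $\cH_N$ to $\cH_0$ and from $\cH_0$ to $\cH_{-N}$.

\begin{lemma}\label{L2}
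(i) On bounded time intervals, $V$ is uniformly bounded on $\cH_j$ for $|j|\le N$. If the length of the interval is also bounded below, $V$ is uniformly bounded from $\cH_{-N}$ to $\cH_N$.

(ii) $V(s,s')$ is uniformly bounded on $\cH_0$ for $s-s'\le1/(h\rho^{w-1})$.
\end{lemma}

\begin{proof}
(i) Take $G=G_0+j(s)\log\jx$, with $j(s)\in[-N,N]$ constant or linear. The derivative of $\log\jx$ along the flow is $O(\jx)$, and for large $K$ it is dominated by (\ref{esc}). Outside $\cN$ one has $|\dot G|\le Cr\log r\le\tilde W/(2h)$ if $\rho_0$ is small. Thus $\dot G-\tilde W/h\le C-c\jx$ everywhere, and lemma \ref{L1} applies.

(ii) The symbol $\tilde W/\rho^{w-1}$ is bounded in $S^{2w}$, so $\Op(\tilde W)\ge-Ch^2\rho^{w-1}$. Hence $V$ is uniformly bounded on $L^2$ for the times in question.

Choose $0\le\psi\in C_c^\infty$ with $\dot G_0-\tilde W/h-\psi\le-2$, and put $D=\Op(\psi)$. Let $V_D$ be the propagator with the extra term $-ihD$ in the Hamiltonian. Lemma \ref{L1}, with $\tilde W+h\psi$ in place of $\tilde W$, gives $\|V_D(s,s')\|_{\cH_0}\le e^{-(s-s')}$. Two applications of Duhamel's formula give
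\begin{multline*}
V(s,s')=V_D(s,s')+\int V_D(s,s_1)DV_D(s_1,s')\,ds_1\\
+\iint V_D(s,s_1)D\,V(s_1,s_2)\,DV_D(s_2,s')\,ds_2\,ds_1 ,
\end{multline*}
with $s'<s_2<s_1<s$. The operator $D$ is bounded from $\cH_0$ to $L^2$ and from $L^2$ to $\cH_0$. So $DVD$ is bounded on $\cH_0$, and both integrals are bounded uniformly in time.
\end{proof}

\section{The trace estimate}

\begin{lemma}\label{L3}
Let $V$ have duration $T$, where $\max(h,\rho)\le T\le1/(h\rho^{w-1})$. For $b$ in a bounded subset of $S^{d+1}$,
\[
|\Tr V\Op(b)|\le C/h .
\]
\end{lemma}

\begin{proof}
For $T\ge1$ the operator $\Op(b)$ has trace norm $O(1/h)$ from $\cH_0$ to $\cH_{-N}$. The first unit of time maps $\cH_{-N}$ back to $\cH_0$, and lemma \ref{L2}(ii) bounds the rest of $V$.

Now let $T\le1$. By a dyadic partition of unity, split $b$ into a central piece and pieces $b_L$ supported in $L/2\le r\le2L$, where $L=2^j\ge L_0$ and $L_0$ is a large constant. The central piece has trace norm $O(1/h)$. It suffices to show that
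\begin{equation}\label{shell}
|\Tr V\Op(b_L)|\le C/(hL).
\end{equation}
We distinguish two cases by means of a small constant $c_0$ that does not depend on $K$.

\emph{The case $TL\le c_0$.} Since $T\ge\rho$, we have $L\le c_0/\rho$. For small $c_0$ the absorber then vanishes near the support of $b_L$. Rescale by $\delta_L$, so that Planck's constant becomes $h_L=h/L^w$ and the time becomes $T_L=TL\le c_0$. Near the rescaled support the Hamiltonian $H$ is bounded in $C^\infty$ and close to $H_*$ in $C^1$.

We apply the short-time WKB construction \cite[ch.~10]{Zw}. The solution of $\partial_sS+H(s,q,\partial_qS)=0$ with $S(0)=qp$ has the form $S(T_L)=qp-T_L\Phi$. Here $\Phi$ is the time average of $H(s,q,\partial_qS)$. It is bounded in $C^\infty$, and $|\nabla\Phi|\ge c$ near the support. For every $J$ one obtains
\begin{equation}\label{wkb}
\Tr V\Op(b_L)=\frac1{2\pi h_L}\iint A\,e^{-iT_L\Phi/h_L}\,dq\,dp+O(h_L^J),
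\end{equation}
where $A$ is compactly supported and $O(L^{d+1})$ in $C^\infty$.

To justify the remainder, note that the WKB ansatz solves the equation up to a Schwartz kernel of arbitrarily high order in $h_L$. The weights of $\cH_0$ cost only a fixed power of $L$, and $h_L\le L^{-w}$. Duhamel's formula and lemma \ref{L2}(i) then bound the remainder in trace norm.

Finally $T_L/h_L=L^dT/h\ge L^d$. Three integrations by parts bound the integral term by $CL^{d+1}h_L^{-1}L^{-3d}=CL^{-d}/h$, which gives (\ref{shell}).

\emph{The case $TL>c_0$.} We use a weight that grows in time on the support of $b_L$. Let $g$ be smooth and nondecreasing, with $g=0$ on $[-\frac14,\frac14]$ and $g(\pm\frac12)=\pm1$. For $\varphi_1=g(\varphi)$, (\ref{phi}) gives $v\varphi_1'\le0$ and $f\varphi_1\le-c|\varphi_1|$.

Let $\zeta$ be nondecreasing, zero on $[0,\frac18]$ and constant on $[8,\infty)$, with $\zeta'>0$ on $[\frac14,4]$. Let $\chi$ be a cutoff supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Put
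\[
G_L=G_0+K\log L\,\Bigl[\varphi_1(\theta)\,\zeta(r/L)+\kappa\,\frac sT\,\chi(r/L)\Bigr].
\]
Inside $\cN$ the term with $\varphi_1$ does not increase along the flow. On the support of $\chi(r/L)$ its derivative is at most $-cKL\log L$ where $|\varphi|\ge\frac12$. Where $|\varphi|\le\frac12$, the same bound holds for $\dot G_0$ by (\ref{esc}).

The derivative of the last term is at most $\kappa K(T^{-1}+CL)\log L\le C'\kappa KL\log L$. It is dominated by the preceding terms if $\kappa$ is small, independently of $K$. Outside $\cN$ the absorber dominates as before. Lemma \ref{L1} therefore applies to $G_L$, uniformly in $L$.

With $Y_s=\Op(e^{G_L(s)})$ write
\[
\Tr V\Op(b_L)=\Tr\bigl[(Y_TVY_0^{-1})\,(Y_0\Op(b_L)Y_T^{-1})\bigr].
\]
The first factor is bounded. On the support of $b_L$ one has $e^{G_L(0)-G_L(T)}=L^{-\kappa K}$. All terms of the product expansion of the second factor are supported there, and its remainders decay faster than any power of $L\jx$. If $\kappa K\ge2d+2$, the second factor is thus $L^{-1}$ times an operator of order $-w-1$. This proves (\ref{shell}).
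\end{proof}

\section{The canonical functions: proof of theorem \ref{T1}}

\subsection{The sum over resonances}

Given $t$ and $e$, choose $h\le h_0$, $|\eps'|\le e_0$ and $T$ according to (\ref{conv}). Let $V_\Lambda(s)$ be the propagator of the model. By scaling, (\ref{Theta}) is the limit of $\Tr V_\Lambda(T)$. In this subsection and the next, $h$ is fixed.

The symbols $\Lambda W_\Lambda$ are bounded in $S^{d+1}$. By Duhamel's formula and lemma \ref{L2}(i), $V_\Lambda(s)$ converges in norm from $\cH_{j+d+1}$ to $\cH_j$, for $j=0$ and $j=-d-1$. The uniform bounds then give strong convergence to a strongly continuous semigroup $U(s)$ on $\cH_0$ and on $\cH_{-d-1}$. By lemma \ref{L2}(ii), $U(s)$ is bounded on $\cH_0$ for all $s\ge0$.

For $s>0$, one of the two propagators in the Duhamel integrand runs for at least $s/2$ and therefore maps $\cH_{-N}$ to $\cH_N$. So the convergence holds in trace norm on $\cH_0$, and
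\[
\Theta(t,e)=\Tr U(T).
\]
The same argument shows that $U(s)$ is norm continuous in $\eps'$ for $s>0$.

For $u\in\cH_0$, passing to the limit in the equation for $V_\Lambda$ gives
\[
U(s)u-u=-\frac ih\int_0^sU(s')\Op(H_0)u\,ds'\qquad\text{in }\cH_{-d-1}.
\]
Hence the generator is $-i\Op(H_0)/h$, on the domain of all $u\in\cH_0$ with $\Op(H_0)u\in\cH_0$. It does not involve $W$.

Since $U(s)$ is compact for $s>0$, the generator has discrete spectrum. The eigenvalues of $\Op(H_0)$ on this domain, with their algebraic multiplicities and rescaled to $\hbar=1$, are by definition the resonances $E_k$. The spectral mapping theorem for compact semigroups \cite{EN} and Lidskii's theorem \cite{Sim} give the absolutely convergent sum (\ref{res}). The boundedness of $U$ gives $\im E_k\le0$.

The weight $e^{G_0}$ is $r^K$ near the incoming and $r^{-K}$ near the outgoing separatrices. For $m=1,2$ the outgoing WKB solution at an open end therefore lies in $\cH_0$, and the incoming one does not. This gives the boundary conditions of section 3.

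\subsection{Absence of real resonances}

Suppose that $\Op(H_0)u=Eu$ with $E$ real and $0\ne u\in\cH_0$. Since $G_0$ is symmetric, we may assume that $u$ lies in one class of the $m$-fold symmetry.

In each class the tempered solution is unique up to a factor. For $m=1$ the second solution grows faster than any exponential on the forbidden side. For $m=2$ the parity fixes the solution. For $m=3$ the recurrence in the number basis determines all coefficients from the first.

Let $\mathcal T$ be the antiunitary time reversal that acts on phase space as $p\to-p$ for $m=1,2$ and as $q\to-q$ for $m=3$. It commutes with $\Op(H_0)$, preserves the symmetry classes, and exchanges incoming and outgoing directions. By uniqueness $\mathcal Tu$ is a multiple of $u$. So $u$ is microlocally square integrable with the weight $r^K$ near all separatrices. In all other directions $H_0-E$ is elliptic at infinity, and $u$ is microlocally rapidly decreasing. Thus $\Op(\jx^K)u\in L^2$.

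Use the $q$-representation for $m=1,2$ and the $p$-representation for $m=3$. The equation then reads $(k_1u')'+k_2u=0$, with real polynomials $k_1,k_2$. For $m=1,2$ the coefficient $k_1$ is constant, and $k_1k_2\to+\infty$ at one end at least. For $m=3$ it is linear, and $k_1k_2\to+\infty$ at both ends. The function
\[
\mathcal E=|k_1u'|^2+k_1k_2|u|^2\qquad\text{satisfies}\qquad\mathcal E'=(k_1k_2)'|u|^2 .
\]
Near such an end $\mathcal E$ is nonnegative and does not decrease outwards. It is also integrable if $K\ge3$, so it vanishes there. By uniqueness for the differential equation, $u$ vanishes except possibly at the zero of $k_1$. Since $u\in L^2$, this gives $u=0$, a contradiction.

Hence $\im E_k<0$, and the compact operator $U(1)$ has spectral radius less than one. Continuity in $\eps'$ and compactness of the interval $|\eps'|\le e_0$ give
\begin{equation}\label{decay}
\|U(s)\|_{\cH_0}\le Ce^{-cs},
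\end{equation}
uniformly in $\eps'$. Choose $h$ so small that $|e|\le B$ implies $|\eps'|\le e_0$. Since $U(s)$ is of trace class for $s>0$, (\ref{large}) follows.

\subsection{Small times}

Let $\Delta\le B$. In (\ref{conv}) take $T/h$ equal to a constant $B'\ge1$, so large that $|\eps'|\le e_0$. Then $t=B'h^{d/w}$. If $t$ is bounded below, both terms in (\ref{small}) are bounded. We may therefore assume that $h$ and $T$ are small.

Decompose $\Tr V_\Lambda(T)$ and $\loc=(2\pi h)^{-1}\iint e^{-iTH_0/h}dq\,dp$ with the partition of appendix B, taking $b=1$ and $\Lambda$ large. By (\ref{shell}), the pieces with $TL>c_0$ contribute $O(T/h)=O(1)$ to the trace. Integration by parts gives the same bound for their contribution to $\loc$.

For the other pieces, including the central one, we use (\ref{wkb}). There $\Phi-H_0=O(T_L)$, and $A$ differs from the cutoff function by $O(T_L+h_L)=O(T_L)$. Interpolate linearly between the two phases and between the two amplitudes. The derivative in the interpolation parameter is an integral of the same form, with an amplitude $O(T_L^2/h_L)$.

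For the central piece the difference is thus $O((T_L/h_L)^2)=O(1)$. For the others, three integrations by parts give $O(h_L/T_L)=O(L^{-d})$. Summing over $L$ and letting $\Lambda\to\infty$ proves (\ref{small}). \qed

\section{The error bounds: proof of theorem \ref{T2}}

Let $V$ be the propagator of the given system, so that $\Tr F_W^{\,l}=\Tr V(T,0)$ with $T=\rho l$. For $\Lambda\ge1/\rho$, Duhamel's formula reads
\begin{equation}\label{duh}
V(T,0)-V_\Lambda(T)=-\frac{i\rho}h\int_0^TV(T,s)\Op(b_s)V_\Lambda(s)\,ds,\qquad
b_s=\frac{Z(s)+iW_\Lambda}\rho .
\end{equation}
The symbols $b_s$ are bounded in $S^{d+1}$.

To prove (\ref{mainA}), choose
\[
\rho=\max\bigl\{(\hbar/h_0)^{1/w},\ (|\eps|/e_0)^{1/\mu},\ (\hbar/l)^{1/d}\bigr\}.
\]
Then $h\le h_0$, $|\eps'|\le e_0$ and $T\ge\max(h,\rho)$. We have $\rho\le\rho_0$ for small $\hbar$ and $\eps$, and the condition $l\le1/\hbar$ is the same as $T\le1/(h\rho^{w-1})$.

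By cyclicity, the trace of the integrand in (\ref{duh}) is $\Tr[V_\Lambda(s)V(T,s)\Op(b_s)]$. The product of the two propagators has duration $T$, so lemma \ref{L3} applies. Letting $\Lambda\to\infty$, we find
\[
|\Tr F_W^{\,l}-\Theta(t,e)|\le C\,\frac{\rho T}{h^2}=C\,\frac{l\rho^{2d}}{\hbar^2}.
\]
Up to constants, the three possible values of $\rho$ give $t^2/l$, $\Delta^2/l$ and $1/l$. This is (\ref{mainA}).

To prove (\ref{mainB}), let $|e|\le B$. For bounded $t$ the claim follows from (\ref{mainA}). For large $t$, take $\rho$ to be a constant multiple of $\eta$, such that $h\le h_0$ is fixed and $|\eps'|\le e_0$.

By (\ref{decay}) there is $T_1\ge1$ with $\|U(s)\|_{\cH_0}\le\frac14$ for $s\ge T_1$. In (\ref{duh}) one of the two propagators runs for at least $T/2$. Lemma \ref{L2}(i) therefore gives, for integers $n$,
\[
\|F_W^{\,n}-U(\rho n)\|_{\rm tr}\le C\rho\qquad\text{if }T_1\le\rho n\le2T_1+2,
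\]
where the trace norm is taken on $\cH_0$. For small $\hbar$ these powers of $F_W$ have norm at most $\frac12$.

Split $l$ into $j\ge ct$ such integers $n$, and replace the factors $F_W^{\,n}$ by $U(\rho n)$ one at a time. This yields
\[
|\Tr F_W^{\,l}-\Theta(t,e)|\le C\rho\,j\,2^{1-j}\le C\eta\,e^{-ct}.
\]
Since $\eta=t/l$, (\ref{mainB}) follows after decreasing $c$. \qed

\end{document}
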